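\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand{\cl}{\draw (1,2) arc (180:270:1) (0,1) arc (90:0:1);}
\newcommand{\op}{\draw (1,2) arc (0:-90:1) (2,1) arc (90:180:1);}
\newcommand{\state}[4]{\,\begin{tikzpicture}[scale=.27,baseline=-.5ex,thick]
\begin{scope}#1\end{scope}
\begin{scope}[rotate=90]#2\end{scope}
\begin{scope}[rotate=180]#3\end{scope}
\begin{scope}[rotate=270]#4\end{scope}
\end{tikzpicture}\,}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Construction of $\SO(3)$ Homology]{A Short Construction of $\mathbf{SO(3)}$ Homology for Graphs and Links}
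\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cooper, Hogancamp and Krushkal which
categorifies the $\SO(3)$ Kauffman polynomial and the chromatic polynomial of
planar graphs. The skein relation is deduced from the fact that the signs in
the complex of a four-valent vertex are forced by the equation $d^2=0$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CHK} Cooper, Hogancamp and Krushkal extended Khovanov's
categorification of the Temperley-Lieb algebra \cite{Kh2,BN2} to the $\SO(3)$
Birman-Murakami-Wenzl algebra and the chromatic algebra. They double every
edge of a diagram $D$ and insert a chain complex $P$ which lifts the second
Jones-Wenzl projector \cite{CK}. Their result has four parts. The complex $P$
is idempotent and unique up to homotopy. The resulting complex $F(D)$ is an
invariant of framed tangles. It satisfies a categorified $\SO(3)$ skein
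relation. For planar graphs it categorifies the chromatic polynomial, with an
exact triangle for contraction and deletion. In this paper we prove all four
parts over the same ground ring $\Z[\alpha]$ (theorems \ref{projector thm},
\ref{invariance thm}, \ref{skein thm}, \ref{chromatic thm} and section
\ref{triangle sec}). The only fact about link homology that we assume is
Bar-Natan's invariance theorem for tangles.

The delicate part is the skein relation. A doubled crossing gives a complex in
degrees $-2,\ldots,2$. One must show that, once the two extreme terms are
removed and projectors are attached, the complex no longer remembers which
strand was on top. In \cite{CHK} it is reduced by Gaussian elimination to the
form
$$q^{-1}V\longrightarrow T_1\oplus T_2\oplus T_3\oplus T_4\longrightarrow qV,$$
where $V$ is a doubled four-valent vertex. Elimination changes the
differential, so the new maps have to be computed before the answer is seen to
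be symmetric. We observe that this complex is already a subquotient of the
cube of resolutions, cut out by the birth and the death of the only circle
which occurs in the cube. Its maps are therefore saddles inherited from the
cube, and $d^2=0$ determines their signs. The two crossings then agree without
any computation of maps.

The other parts use known ideas, arranged so that Gaussian elimination, finite
or infinite, is never needed. The projector is contracted under a turnback by
a single formula, the usual one for a periodic resolution; Hogancamp \cite{H2}
has an explicit contraction for a larger, bar-type model. Lemma
\ref{deletion lemma} is the collapse lemma of \cite{CK}. Lemma
\ref{marking lemma} merges idempotence with the two-projector argument of
\cite{CHK}, using marked diagrams as in \cite{H1}, and twists are absorbed as
in \cite{R2}. Our use of acyclic subcomplexes and quotients is modelled on the
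original treatment of the second Reidemeister move \cite{Kh1,BN1}. For the
chromatic polynomial we use Whitney's expansion \cite{W} directly, in place of
the homomorphisms of \cite{FK}. The new ingredient is the argument of section
\ref{skein sec}. We do not revisit the homology computations and conjectures
in the later sections of \cite{CHK}.

\section{Algebras and Cobordisms}

This section fixes conventions and proves the one homological lemma that we
use. Throughout, $\delta=q+q^{-1}$, which is invertible in $\Z((q))$.

\subsection{The three algebras}\label{algebras sec}
The Temperley-Lieb algebra is spanned over $\Z((q))$ by crossingless diagrams,
with a circle equal to $\delta$. On two strands the diagrams are the identity
$\one$ and the cup-cap $e$, and the second Jones-Wenzl projector is
$p=\one-\delta^{-1}e$. A \emph{turnback} is an arc joining the two endpoints
of a pair of parallel strands.

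Given a crossing in a diagram $D$, let $D'$ be the result of changing it, and
let $D_0,D_1$ be its two smoothings. They are numbered so that the oriented
smoothing of a positive crossing is $D_0$. The $\SO(3)$ BMW algebra
\cite{BW,M} is spanned by framed tangles, subject to
\begin{equation}\label{kauffman eq}
D-D'=(q^2-q^{-2})(D_1-D_0).
\end{equation}
In addition, a curl of writhe $w=\pm1$ is worth $q^{-4w}$ and a split unknot
is worth $\delta^2-1$. These rules evaluate a framed link to its $\SO(3)$
Kauffman polynomial.

The chromatic algebra $\mathcal{C}_n$ \cite{FK} is spanned over
$\Z[q^{\pm1}]$ by plane graphs $H$ in a rectangle, with $n$ ends at the top
and $n$ at the bottom. For an edge $a$ which does not meet the boundary one
imposes
\begin{equation}\label{chromatic relations}
H=H/a-H\backslash a\ \ (a\text{ not a loop}),\qquad
H=(\delta^2-1)\,H\backslash a\ \ (a\text{ a loop}).
\end{equation}
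A graph with a univalent interior vertex is zero. Isolated vertices may be
erased, and a closed curve counts as a loop at a bivalent vertex.

\subsection{The cobordism category}
We use Bar-Natan's category \cite{BN2} in the form adopted in \cite{CHK}.
Objects are finite sums of $q$-shifted crossingless diagrams in a disk.
Morphisms are degree zero matrices of $\Z[\alpha]$-linear combinations of
dotted cobordisms; a saddle is a map $Y\to qY'$ and a dot is a map
$Y\to q^2Y$. A sphere with $0,1,2,3$ dots equals $0,1,0,\alpha$ respectively.
A neck may be cut, giving the sum of the two ways to put one dot beside the
cut. It follows that two dots on one component equal $\alpha$.

Let $Y^\circ$ be $Y$ with a small circle added. Write $\iota$, $\epsilon$ and
$y$ for the birth of the circle, its death, and a dot on it. The relations give
\begin{equation}\label{circle eq}
\epsilon\iota=0,\qquad \epsilon y\iota=1,\qquad y\iota\epsilon+\iota\epsilon y=1,
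\end{equation}
so there is a split exact sequence
\begin{equation}\label{circle seq}
0\longrightarrow qY\xrightarrow{\ \iota\ }Y^\circ\xrightarrow{\ \epsilon\ }q^{-1}Y\longrightarrow0.
\end{equation}
If the saddle $\Delta$ splits the circle off an arc of $Y$, and the saddle $m$
merges it with an arc, then an isotopy gives
\begin{equation}\label{unit eq}
\epsilon\Delta=1,\qquad m\iota=1.
\end{equation}
For closed diagrams, the graded functor $\Hom(\emptyset,-)$ identifies the
category with that of finitely generated free graded $\Z[\alpha]$-modules. It
sends a circle to $A=\Z[\alpha][x]/(x^2-\alpha)$.

All complexes are bounded below, and $t$ raises homological degree by one.
Subcomplexes and quotients are understood to be split in each degree, so they
give exact triangles in the homotopy category. Complexes can be glued in the
plane, and gluing preserves homotopy equivalences. Vertical stacking is
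written $\otimes$. Positive and negative crossings are assigned the saddle
complexes
\begin{equation}\label{crossing eq}
qD_0\longrightarrow tq^2D_1\qquad\text{and}\qquad t^{-1}q^{-2}D_0\longrightarrow q^{-1}D_1
\end{equation}
respectively. Bar-Natan's theorem \cite[Theorems 1--3]{BN2} says that
\emph{diagrams of oriented tangles which are isotopic relative to the boundary
have homotopy equivalent complexes}. It applies here because his $S$, $T$ and
$4Tu$ relations follow from those above.

Suppose that a complex $K$ involves finitely many diagrams, and that its
$q$-shifts tend to $+\infty$ with the homological degree. Then it has an Euler
characteristic $[K]=\sum(-1)^j[K^j]$ in the Temperley-Lieb algebra, which is
compatible with gluing. For closed diagrams, setting $\alpha=0$ leaves a
complex of finite rank in each $q$-degree. Thus $[K]$ is the graded Euler
characteristic of homology, and is a homotopy invariant. Homotopy invariance
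follows in general because a Temperley-Lieb element is determined by its
closures. (In the matrix of pairings of crossingless matchings, the highest
power of $\delta$ occurs only on the diagonal.)

\subsection{A chain homotopy lemma}
Let $\Phi$ be the operation of gluing a complex into a hole in a fixed planar
arrangement of complexes.

\begin{lemma}[Deletion]\label{deletion lemma}
If $\Phi(K^j)\simeq0$ for every term $K^j$ of $K$, then $\Phi(K)\simeq0$.
Consequently, if such a $K$ is a subcomplex or a quotient of a complex $L$,
then deleting it from $L$ does not change the homotopy type of $\Phi(L)$.
\end{lemma}

\begin{proof}
As a graded object $\Phi(K)=\bigoplus_jt^j\Phi(K^j)$, and this sum is finite
in each degree. Its differential is $d=d'+d''$, where $d'$ is the differential
of the summands and $d''$ raises $j$. Let $h$ be the sum of contractions of
the summands. The null-homotopic chain map
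$$f=dh+hd=1+(d''h+hd'')$$
is unitriangular in each degree, hence invertible. So $1=f^{-1}f$ is
null-homotopic. The last statement follows from the exact triangle of a
subcomplex.
\end{proof}

\section{The Projector}

In this section we recall the complex $P$ of \cite{CK} and prove its
characteristic properties. (For other models see \cite{FSS,R1,H2}.) Let
$s\colon\one\to qe$ be the saddle, and let $x$ and $y$ be dots on the upper
and lower arcs of $e$. Set
$$P=\Big(\one\xrightarrow{\ s\ }qe\xrightarrow{\ x-y\ }q^3e\xrightarrow{\ x+y\ }q^5e\xrightarrow{\ x-y\ }\cdots\Big),$$
with $\one$ in degree zero and $d_n=x+(-1)^ny$ for $n\geq1$. This is a complex
because $xs=ys$ and $x^2=y^2$. Summing a geometric series gives $[P]=p$.
Turning $P$ upside down only changes the signs of some differentials, so it
gives an isomorphic complex.

\begin{theorem}\label{projector thm}
Attaching a turnback to either end of $P$ gives a contractible complex, and
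$P\otimes P\simeq P$. Moreover, let $Q$ be any complex in degrees $\geq0$ with
$Q^0=\one$, whose other terms are sums of shifts of $e$. If
$Q\otimes e\simeq0$, then $Q\simeq P$.
\end{theorem}

\begin{proof}
By symmetry we may attach the turnback at the bottom. The term in degree zero
becomes an arc. Every other term becomes an arc and a circle, with dots $x$
and $y$ respectively. Cutting a neck gives $d_0=(x+y)\iota$. Define maps $h_n$
from degree $n$ to degree $n-1$ by
$$h_1=\epsilon,\qquad h_n=(-1)^{n-1}\iota\epsilon\quad(n\geq2).$$
By \eqref{circle eq} we have $h_1d_0=1$. Since $x$ commutes with
$\iota\epsilon$, for every $n\geq1$
$$d_{n-1}h_n+h_{n+1}d_n=\big((-1)^{n-1}x+y\big)\iota\epsilon+\iota\epsilon\big((-1)^nx+y\big)=y\iota\epsilon+\iota\epsilon y=1.$$
This proves the first claim. In particular $P\otimes e\simeq0\simeq e\otimes P$.

By lemma \ref{deletion lemma}, the terms of positive degree may be deleted
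from either factor of $Q\otimes P$. Hence $Q\simeq Q\otimes P\simeq P$. The
case $Q=P$ gives idempotence.
\end{proof}

\section{The $\SO(3)$ BMW Categorification}

In this section we define the complex $F(D)$ and verify the BMW relations. We
allow a diagram $D$ to have vertices as well as crossings. An \emph{edge}
continues through crossings, and may be a closed curve.

Thicken $D$ to a surface with the blackboard framing. The boundary of this
surface is an oriented tangle diagram, the \emph{double} of $D$. A
\emph{marking} is a finite set $Z$ of points of $D$, away from crossings and
vertices, with at least one point on each edge. Let $F(D,Z)$ be the complex of
the double with a copy of $P$ inserted at each point of $Z$. The complexes of
\cite{CHK} arise from particular markings.

\begin{lemma}[Markings]\label{marking lemma}
The homotopy type of $F(D,Z)$ does not depend on $Z$.
\end{lemma}

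\begin{proof}
Two markings can be compared through their union, so it is enough to add one
point $z$ to a marking $Z$. Let $\Phi$ be the operation of filling the place
at $z$, so that $\Phi(P)=F(D,Z\cup\{z\})$ and $\Phi(\one)=F(D,Z)$. Inserting
$e$ at $z$ cuts a band of the surface. The edge through $z$ contains a point
of $Z$, so we can retract one of the cut ends along the edge until it reaches
a projector. Each crossing of $D$ on the way is removed by two second
Reidemeister moves. The projector then carries a turnback, and so
$\Phi(e)\simeq0$. Lemma \ref{deletion lemma} gives $\Phi(P)\simeq\Phi(\one)$.
\end{proof}

We now write $F(D)$ for this homotopy type. Markings of two diagrams combine
to a marking of their product, so $F$ takes stacking to $\otimes$.

\begin{theorem}\label{invariance thm}
$F(D)$ is an invariant of framed tangles. Adding a curl of writhe $w=\pm1$
shifts it by $(t^2q^4)^{-w}$.
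\end{theorem}

\begin{proof}
Diagrams of isotopic framed tangles are related by second and third
Reidemeister moves and cancellations of opposite curls. Each move takes place
in a disk which contains no whole edge, so we may choose the marking outside
the disk. Inside the disk the double changes by an isotopy, and Bar-Natan's
theorem applies.

For the second claim, mark a point next to the curl. The double of the curl is
isotopic to a full twist of two strands. These strands have opposite
orientations, so both crossings of the twist have sign $-w$. At the crossing
next to the projector, the oriented smoothing has a turnback and can be
deleted. By \eqref{crossing eq} the other smoothing carries the shift
$(tq^2)^{-w}$. The same argument then removes the second crossing.
\end{proof}

\subsection{The skein relation}\label{skein sec}
Let $V$ be the double of a four-valent vertex. It consists of four arcs, which
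we number cyclically by $i\in\Z/4$. Its endpoints form four pairs, the
\emph{legs}, with leg $i$ lying between arcs $i$ and $i+1$. Let
$s_i\colon V\to qT_i$ be the saddle joining these two arcs, and let $\bar s_i$
be its reverse. The diagram $T_i$ has a turnback at leg $i$. If $x_i$ is a dot
on arc $i$, then cutting a neck gives $\bar s_is_i=x_i+x_{i+1}$.

\begin{lemma}[Rigidity of the vertex]\label{vertex lemma}
Up to isomorphism there is exactly one complex
$$M=\Big(q^{-1}V\longrightarrow T_1\oplus T_2\oplus T_3\oplus T_4\longrightarrow qV\Big),$$
in degrees $-1,0,1$, whose eight components are the saddles $s_i,\bar s_i$ up
to sign.
\end{lemma}

\begin{proof}
After multiplying some of the $T_i$ by $-1$, the first map has components
$s_i$. If the second has components $\eta_i\bar s_i$, the composite is
$$\sum_i\eta_i(x_i+x_{i+1})=\sum_i(\eta_{i-1}+\eta_i)\,x_i.$$
The $x_i$ are linearly independent, since closing $V$ to four circles turns
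them into the four variables of $A^{\otimes4}$. So $d^2=0$ exactly when the
signs $\eta_i$ alternate. The two alternating choices differ by multiplying
the last term by $-1$.
\end{proof}

Fix a crossing of $D$, and let $D',D_0,D_1$ be as in section
\ref{algebras sec}. Let $D_\times$ be the diagram with a vertex in place of
the crossing. Choose a small disk around the crossing, and a marking outside
it which includes a point next to each of its four exits. This is a marking of
all five diagrams. Let $\Phi$ be the operation of filling the disk. By theorem
\ref{projector thm}, $\Phi$ sends every diagram with a turnback at a leg to a
contractible complex.

\begin{theorem}\label{skein thm}
The complexes $F(D)$ and $F(D')$ have three-step filtrations whose pieces,
listed from quotient to subcomplex, are
\begin{align*}
F(D)&:\quad t^{-2}q^{-2}F(D_0),\quad N,\quad t^2q^2F(D_1),\\
F(D')&:\quad t^{-2}q^{-2}F(D_1),\quad N',\quad t^2q^2F(D_0),
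\end{align*}
and
$$N\simeq\Phi(M)\simeq N'.$$
The complex $\Phi(M)$ has a subcomplex homotopy equivalent to
$tqF(D_\times)$, with quotient $t^{-1}q^{-1}F(D_\times)$.
\end{theorem}

The equivalence $N\simeq N'$ is the categorified skein relation of \cite{CHK}.

\begin{proof}
The double of the crossing has four crossings, at the corners of a square.
Number the corners like the arcs of $V$. Call a smoothing of a corner
\emph{closed} if it keeps that corner of the square, and \emph{open}
otherwise. Let $X_S$ be the resolution whose set of open corners is $S$. With
the corners numbered counterclockwise from the upper right,
$$X_\emptyset=\state{\cl}{\cl}{\cl}{\cl},\quad
X_1=\state{\op}{\cl}{\cl}{\cl},\quad
X_{12}=\state{\op}{\op}{\cl}{\cl},\quad
X_{13}=\state{\op}{\cl}{\op}{\cl}.$$
Thus $X_\emptyset=V^\circ$, $X_i=V$ and $X_{i,i+1}=T_i$. Any $X_S$ with two
adjacent open corners has a turnback at the leg between them.

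The four crossings are parallel copies of one another, so the $0$-smoothing is
open at two opposite corners and closed at the other two. Choose the numbering
so that it is open at $1$ and $3$. Two of the four crossings are positive, so
$X_S$ has homological degree and $q$-shift both equal to
$$|S\cap\{2,4\}|-|S\cap\{1,3\}|.$$
The extreme terms $X_{13}$ and $X_{24}$ are the doubles of the $0$- and
$1$-smoothings of the original crossing. This gives the filtration of $F(D)$,
with $N=\Phi(C)$, where $C$ is the part of the cube in degrees $-1,0,1$.

The resolutions with three open corners all have turnbacks. Two of them lie in
the lowest degree of $C$ and form a quotient, and the other two lie in the
highest degree and form a subcomplex. Delete them by lemma
\ref{deletion lemma}. Then $X_{1234}$ has no neighbors left, so it is a direct
summand, and we delete it too. There remains
$$C_0=\Big(q^{-1}(X_1\oplus X_3)\longrightarrow V^\circ\oplus\bigoplus_iT_i\longrightarrow q(X_2\oplus X_4)\Big).$$
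After multiplying some $X_i$ by $-1$, the two splitting maps into $V^\circ$
and the two merging maps out of it all have sign $+$.

By \eqref{unit eq}, the sum map in degree $-1$ and the death $\epsilon$ in
degree $0$ define a chain map
$$\pi\colon C_0\longrightarrow\big(q^{-1}V\xrightarrow{\ 1\ }q^{-1}V\big).$$
In the same way, the birth $\iota$ in degree $0$ and the diagonal in degree
$1$ define a chain map
$$\kappa\colon\big(qV\xrightarrow{\ 1\ }qV\big)\longrightarrow C_0.$$
By \eqref{circle seq}, $\pi$ is split surjective in each degree, and $\kappa$
is a degreewise split inclusion into $\ker\pi$. The target of $\pi$ and the
source of $\kappa$ are contractible. Hence
$C_0\simeq\ker\pi/\operatorname{im}\kappa$.

In this subquotient $V^\circ$ has disappeared, again by \eqref{circle seq}. In
degree $-1$ there is one copy of $V$, included in $X_1\oplus X_3$ by $(1,-1)$.
In degree $1$ there is one copy of $V$, the quotient of $X_2\oplus X_4$ by the
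map $(1,-1)$. Each $T_i$ is adjacent in the cube to exactly one of $X_1,X_3$
and exactly one of $X_2,X_4$. So all eight components of the differential are
saddles up to sign. By lemma \ref{vertex lemma} the subquotient is $M$, and
$N\simeq\Phi(M)$.

The description of $M$ in that lemma is unchanged by a cyclic renumbering of
the arcs. The same argument therefore applies to $D'$ and gives
$N'\simeq\Phi(M)$. Finally, since $\Phi(T_i)\simeq0$ and
$\Phi(V)=F(D_\times)$, the subcomplex required in the last claim is
$\Phi(M^{\geq0})$.
\end{proof}

\begin{corollary}
The map $D\mapsto[F(D)]$ respects the multiplication and the relations of the
$\SO(3)$ BMW algebra. For a framed link it is the $\SO(3)$ Kauffman polynomial.
\end{corollary}

\begin{proof}
Theorem \ref{skein thm} gives
$$[F(D)]=q^{-2}[F(D_0)]-\delta\,[F(D_\times)]+q^2[F(D_1)].$$
It gives the same formula for $D'$ with $D_0$ and $D_1$ exchanged. The
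difference of the two is \eqref{kauffman eq}. Isotopy invariance and the value
of a curl are theorem \ref{invariance thm}. The unknot has value $\delta^2-1$,
the closure of $p$.
\end{proof}

\subsection{Graphs in space}
The complex $F(D)$ is also an invariant of oriented ribbon graphs in $S^3$.
Diagrams of isotopic ribbon graphs are related by the framed Reidemeister moves
and by moves supported near one vertex, such as passing a strand over or under
it \cite{RT}. Each of these takes place in a disk containing no whole edge and
changes the double by an isotopy. So the proof of theorem \ref{invariance thm}
applies unchanged.

\section{The Chromatic Categorification}

In this section we specialize to graphs without crossings. Let $G$ be a plane
graph. Draw a small circle around each vertex. Along each edge insert a copy
of $P$, placed so that its term $\one$ leaves the circles as they are and its
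term $e$ attaches a band along the edge. Call the resulting complex $\inp{G}$.

When $G$ is connected, these circles bound a neighborhood of the dual graph
$\widehat G$ in the sphere. So $\inp{G}=F(\widehat G)$, which is the
definition used in \cite{CHK}. Write $\chi_G$ for the chromatic polynomial and
$r(w)$ for the valence of a vertex $w$.

\begin{theorem}\label{chromatic thm}
If $G$ is a plane graph with $v$ vertices, then
$\chi_G(\delta^2)=\delta^{v}\,[\inp{G}]$. In particular, if $G$ is connected
then
$$\chi_G(\delta^2)=\delta^2\prod_{w\in\widehat G}\delta^{(r(w)-2)/2}\;[\inp{G}].$$
\end{theorem}

\begin{proof}
Expand $p=\one-\delta^{-1}e$ on each edge, and let $S$ be the set of edges on
which $e$ is chosen. The resulting circles bound a neighborhood of the
spanning subgraph with edge set $S$. Let $k(S)$ be its number of components.
The neighborhood is a planar surface of Euler characteristic $v-|S|$, so it
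has $2k(S)-v+|S|$ boundary circles. Therefore
$$[\inp{G}]=\sum_S(-\delta)^{-|S|}\,\delta^{2k(S)-v+|S|}=\delta^{-v}\sum_S(-1)^{|S|}(\delta^2)^{k(S)}.$$
The last sum is $\chi_G(\delta^2)$, by inclusion-exclusion on the set of edges
whose ends have the same color \cite{W}. If $G$ is connected, with $E$ edges
and $f$ faces, then Euler's formula gives
$v=2+E-f=2+\sum_w(r(w)-2)/2$.
\end{proof}

The second formula is the one stated in \cite{CHK}. It does require $G$ to be
connected, as the graph with two vertices and no edges shows.

\subsection{Contraction and deletion}\label{triangle sec}
Let $a$ be an edge of $G$ which is not a loop. Replacing the projector on $a$
by $\one$ gives $\inp{G\backslash a}$, and replacing it by $e$ gives
$\inp{G/a}$. The subcomplex $P^{>0}\subset P$ therefore yields an exact
triangle
$$K_a\longrightarrow\inp{G}\longrightarrow\inp{G\backslash a},$$
where $K_a$ is the total complex of
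$$tq\,\inp{G/a}\xrightarrow{\ x-y\ }t^2q^3\inp{G/a}\xrightarrow{\ x+y\ }t^3q^5\inp{G/a}\longrightarrow\cdots.$$
Passing to homology gives a long exact sequence. Since
$[K_a]=-\delta^{-1}[\inp{G/a}]$, the triangle lifts the relation
$\chi_G=\chi_{G\backslash a}-\chi_{G/a}$.

It remains to compare the construction with the chromatic algebra. For a plane
graph $H$ in a rectangle, put
$$\phi(H)=\prod_w\delta^{(r(w)-2)/2}\;[F(H)],$$
where $w$ runs over the interior vertices. The following fact is known from
\cite{FK}; we include its short proof.

\begin{proposition}
The map $\phi$ respects the multiplication and the relations of
$\mathcal{C}_n$. For $n=0$ it is an isomorphism onto $\Z[q^{\pm1}]$.
\end{proposition}

\begin{proof}
Multiplicativity follows from that of $F$. A univalent vertex puts a turnback
on a projector, so it makes $F(H)$ contractible. An isolated vertex
contributes $\delta^{-1}\delta=1$.

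Mark an inner edge $a$ once. If $a$ is not a loop, expanding $p$ on it gives
$$[F(H)]=[F(H/a)]-\delta^{-1}[F(H\backslash a)].$$
If $a$ is a loop, the part of the double which it encloses has two endpoints,
so the class of that part is a multiple of an arc. The term $\one$ of $p$
closes this arc into a circle, while the term $e$ does not. Hence
$$[F(H)]=(\delta-\delta^{-1})\,[F(H\backslash a)].$$
Contracting an edge leaves the factor $\prod_w\delta^{(r(w)-2)/2}$ unchanged,
and deleting an edge divides it by $\delta$. The two formulas thus become the
relations \eqref{chromatic relations}.

When $n=0$ the relations reduce every graph to a multiple of the empty graph,
and $\phi(\emptyset)=1$.
\end{proof}

\end{document}
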